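\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Eigenfunctions of Johnson graphs with the minimum support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimum support problem for eigenfunctions of the Johnson graph $J(n,w)$, $n\geq 2w$, with the eigenvalue $\lambda_i(n,w)=(w-i)(n-w-i)-i$. We find the minimum and all optimal functions when $n\geq 8w+5$, and also when $n\geq Ci^2$ for an absolute constant $C$, with no further condition on $w$. In these ranges the minimum is $2^i\binom{n-2i}{w-i}$ for $n>2w$ and $2^i\binom{n-2i}{w-i-1}$ for $n=2w$. Thus, for every $i$, the problem is solved for all but finitely many Johnson graphs. We also prove a conjecture of Mogilnykh, Vorob'ev and Valyuzhenich on the case $i=1$.
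\end{abstract}

\section{Introduction}

A nonzero real function $f$ on the vertices of a graph is a {\it $\lambda$-eigenfunction} if, for every vertex $x$, the sum of $f$ over the neighbours of $x$ equals $\lambda f(x)$. We write $|f|$ for the size of the support of $f$. The {\it minimum support problem} asks for the least value of $|f|$ for a given graph and a given $\lambda$. The difference of two equitable $2$-partitions with the same quotient matrix is an eigenfunction, so the problem bounds the distance between such partitions. A survey is given in \cite{SV}.

The Johnson graph $J(n,w)$ is defined on the binary vectors of length $n$ and weight $w$, two of them being adjacent if they differ in exactly two positions. For $n\geq 2w$ its eigenvalues are $\lambda_i(n,w)=(w-i)(n-w-i)-i$, $0\leq i\leq w$.

For $i=w$ the minimum support is $2^w$ and the optimal functions are the minimal trades \cite{FP,Hwang,LZ}. Vorob'ev, Mogilnykh and Valyuzhenich \cite{VMV} proved that the minimum is $2^i\binom{n-2i}{w-i}$ if $n$ exceeds some threshold $n_0(i,w)$. Their proof needs $n>2w^2+4w+1$ and several further conditions that are not made explicit, and they left the size of $n_0(i,w)$ as an open problem. In \cite{MVV} the same authors reduced the case $i=1$ to a comparison of binomial expressions, and conjectured that the minimum is $2\binom{n-2}{w-1}$ whenever $w\geq5$ and $n>2w$. We know of no exact result for $1<i<w$ with $n$ below the threshold of \cite{VMV}.

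We show that $n_0(i,w)\leq 8w+5$ for all $i$. We also show that for $n>2w$ the dependence on $w$ can be removed: it is enough that $n\geq Ci^2$. Under the same condition we solve the case $n=2w$, where the answer is different. Some restriction is unavoidable. The graph $J(6,2)$ has a $\lambda_1$-eigenfunction with $6<8$ nonzeros \cite{MVV}, and Lemma \ref{L:basic}(3) below turns it into an exception in $J(2i+4,i+1)$ for every $i$. The parameters that we leave open have $i\geq2$, $n<8w+5$ and $n<Ci^2$. We do not compute $C$.

Our approach comes from Vorob'ev's work \cite{V} on equitable $2$-partitions with the second eigenvalue. There the partial differences of \cite{VMV} split the coordinates into blocks, a count of edges forces one block to be large, and functions with a large block are treated directly. We make this count inside the support of the function, for a well-chosen pair of blocks, and so obtain inequalities that lose little or nothing under induction.

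Section 2 collects the notation and auxiliary statements. In Section 3 we prove the sharp bound for functions with a large block. Section 4 deals with $n$ far from $2w$ (Theorem \ref{T:far}). Section 5 deals with $n$ close to $2w$ and ends with the result for $n\geq Ci^2$ (Theorem \ref{T:main}). In Section 6 we prove the conjecture from \cite{MVV} (Theorem \ref{T:first}).

\section{Preliminaries}

Two functions on $J(n,w)$ are {\it equivalent} if they differ by a permutation of coordinates and a nonzero factor. The {\it density} of $f$ is $\mu(f)=|f|/\binom nw$. We use the inner product $\langle f,g\rangle=\sum_xf(x)g(x)$.

Let $V_i(n,w)$ be the eigenspace of $\lambda_i(n,w)$. A function has {\it degree at most $j$} if it is given by a polynomial of degree at most $j$ in $x_1,\dots,x_n$; negative degree means the zero function. These functions form the space $V_0\oplus\dots\oplus V_j$ \cite{Delsarte,Filmus}. Let $V_{[i,j]}(n,w)$ be the space of functions of degree at most $j$ that are orthogonal to all functions of degree less than $i$. Thus $V_{[i,i]}=V_i$, $V_{[i,j]}=V_{[0,j]}$ for $i<0$, and $V_{[i,j]}=0$ for $i>j$.

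Fixing the coordinates in a set $Z$ to values $\sigma\in\{0,1\}^Z$ gives a {\it $Z$-restriction} $f^\sigma$, which is a function on $J(n-|Z|,w-\wt(\sigma))$. For $Z=\{a\}$ we write $f^{a=0}$ and $f^{a=1}$. We call $f$ {\it $r$-free} if no restriction with $|Z|\leq r$ is identically zero. For $Z=\{a,b\}$, the function $f_{a,b}=f^{10}-f^{01}$ on $J(n-2,w-1)$ is a {\it partial difference} of $f$. Clearly,
\begin{equation}\label{E:diff}
|f_{a,b}|\leq|\{x: f(x)\neq0,\ x_a\neq x_b\}|.
\end{equation}
We have $f_{a,b}\equiv0$ if and only if $f$ is invariant under the transposition of $a$ and $b$. This is an equivalence relation on coordinates, and its classes are the {\it blocks} of $f$. A nonconstant function has at least two blocks. For a family $M$ of disjoint pairs of coordinates, $f_M$ is the result of taking the partial differences in all these pairs.

The first part of the next lemma is the reduction lemma of \cite{VMV}.

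\begin{lemma}\label{L:basic}
Let $f\in V_{[i,j]}(n,w)$ and $h\in V_{[i-1,j-1]}(n-2,w-1)$, where $h$ is a function of the coordinates other than $a,b$. Then
\begin{enumerate}
\item $f_{a,b}\in V_{[i-1,j-1]}(n-2,w-1)$;
\item every $Z$-restriction of $f$ lies in $V_{[i-|Z|,j]}$;
\item $(x_a-x_b)h\in V_{[i,j]}(n,w)$, and its support has size $2|h|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree bounds are seen on multilinear polynomials. Orthogonality in (1) and (3) follows from the identity $\langle g_{a,b},g'\rangle=\langle g,(x_a-x_b)g'\rangle$. In (2) it follows because the indicator of $x_Z=\sigma$ has degree at most $|Z|$.
\end{proof}

By Lemma \ref{L:basic}(3) we obtain two families of functions. The first appears in \cite{VMV}, and the case $i=1$ of the second appears in \cite{MVV}.

\begin{construction}
For $0\leq i\leq w\leq n/2$, the function $F_i=\prod_{t=1}^i(x_{2t-1}-x_{2t})$ lies in $V_i(n,w)$, and $|F_i|=2^i\binom{n-2i}{w-i}$. For $i\leq j\leq w$, the function $F_i\,x_{2i+1}\cdots x_{i+j}$ lies in $V_{[i,j]}(n,w)$ and has $2^i\binom{n-i-j}{w-j}$ nonzeros.
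\end{construction}

\begin{construction}
For $n=2w$ and $1\leq i<w$, the function $G_i=(x_1+x_2-1)\prod_{t=2}^i(x_{2t-1}-x_{2t})$ lies in $V_i(n,w)$, and $|G_i|=2^i\binom{n-2i}{w-i-1}$.
\end{construction}

We state the known result on minimal trades in terms of polynomials. Put $D=\sum_a\partial/\partial x_a$.

\begin{lemma}[\cite{Hwang,LZ}, see {\cite[Theorem 3]{VMV}}]\label{L:trade}
A nonzero homogeneous multilinear polynomial $g$ of degree $i$ with $Dg=0$ has at least $2^i$ monomials. If it has exactly $2^i$, it is equivalent to $F_i$.
\end{lemma}

Part (1) of the next lemma is also known \cite{ABPSS}.

\begin{lemma}\label{L:iter}
Let $f\not\equiv0$ have degree at most $j\leq\min(w,n-w)$. Then
\begin{enumerate}
\item $|f|\geq\binom{n-2j}{w-j}$;
\item if $f_M\equiv0$ for all families $M$ of $j$ disjoint pairs, then $f$ has degree at most $j-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
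Part (1) is clear for constants, and otherwise follows from (\ref{E:diff}) by induction on $j$. For (2), let $g$ be the component of $f$ in $V_j$, so that $f_M=g_M$. A nonzero element of $V_s$, $s\geq1$, is nonconstant, so it has a nonzero partial difference, which lies in $V_{s-1}$. Hence $g\not\equiv0$ would give $g_M\not\equiv0$ for some $M$.
\end{proof}

\begin{lemma}\label{L:zero}
Let $f\not\equiv 0$ have degree at most $j$, let $j+|Z|\leq\min(w,n-w)$, and suppose that some $Z$-restriction of $f$ is zero. Then
\begin{enumerate}
\item all $Z$-restrictions have degree at most $j-1$;
\item for every family $M$ of $j-1$ disjoint pairs outside $Z$, the function $f_M$ is an affine function of $x_Z$;
\item if $|Z|=3$ and $f$ is $2$-free, then either at least five $Z$-restrictions are nonzero, or four are nonzero and have degree at most $j-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $M$ outside $Z$ we have $(f_M)^\sigma=(f^\sigma)_M$. If $M$ has $j$ pairs, then $f_M$ is a constant with a zero restriction, so $f_M\equiv0$. Lemma \ref{L:iter}(2) gives (1).

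If $M$ has $j-1$ pairs, then $f_M=c_0+\sum c_ax_a$, and its $Z$-restrictions are constant by (1). So the $c_a$ with $a\notin Z$ are equal. Since the sum of all coordinates is fixed, (2) follows.

In (3), the vectors $\sigma$ with $f^\sigma\equiv0$ form an independent set of the $3$-cube. If there are at least four of them, they form a parity class, which consists of four affinely independent points. Then $f_M\equiv0$ for every $M$ as in (2), and Lemma \ref{L:iter}(2) applies to each nonzero $f^\sigma$.
\end{proof}

For a given $f\not\equiv0$, the symbols $\PP$ and $\E$ refer to a uniformly random vertex of the support of $f$. Put $u_a=1-2x_a$ and $\Delta=(n-2w)/n$. For a set $P$ of $m$ coordinates put $\xi=\sum_{a\in P}u_a-m\Delta$. Since $\sum_{b\notin P}u_b=(n-m)\Delta-\xi$, we have
\begin{equation}\label{E:corr}
\sum_{a\in P,\,b\notin P}\E u_au_b=m(n-m)\Delta^2+(n-2m)\Delta\,\E\xi-\E\xi^2 .
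\end{equation}
As $\E u_au_b=1-2\PP(x_a\neq x_b)$, this identity counts the edges that start in the support and exchange a coordinate in $P$ with one outside $P$.

\begin{lemma}\label{L:conc}
If $f\not\equiv0$ has degree at most $j$, where $j\geq1$ and $\min(w,n-w)\geq j+n/20$, then $\E\xi^2\leq16jm$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:iter}(1), $\mu(f)\geq((w-j)(n-w-j)/n^2)^j\geq400^{-j}$. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, the fraction of all vertices with $\xi^2\geq2mt$ is at most $2e^{-t}$. Thus $\PP(\xi^2\geq2mt)\leq\min(1,2e^{-t}/\mu(f))$. Integration over $t$ gives $\E\xi^2\leq2m(1+\ln(2/\mu(f)))\leq16jm$.
\end{proof}

\section{Functions with a large block}

A function with a large block is a polynomial in the remaining coordinates. We bound the weight enumerator of the support of this polynomial, with an error term controlled by the following estimate for Krawtchouk polynomials.

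\begin{lemma}\label{L:kraw}
If $w\geq1$, $s\geq 0$ and $m\geq2w+s+\sqrt{8w(s+1)}$, then the coefficients $c_0,\dots,c_w$ of $(1+z)^m(1-z)^s=\sum c_vz^v$ are positive.
\end{lemma}
\begin{proof}
Differentiation gives $(v+1)c_{v+1}=(m-s)c_v-(m+s-v+1)c_{v-1}$, with $c_{-1}=0$ and $c_0=1$. Put $t=\sqrt{2(s+1)/w}$ and $\theta=1+t$. The hypothesis reads $m\geq(2+t)w+s+2(s+1)/t$, which is the case $v=w-1$ of
$$m-s\geq\theta(v+1)+(m+s-v+1)/\theta .$$
The right side increases with $v$, so the inequality holds for all $v<w$. Hence $c_v\geq\theta c_{v-1}\geq0$ implies $c_{v+1}\geq\theta c_v$ for $0\leq v<w$.
\end{proof}

Let $\mathcal P_\ell(i,j)$ be the set of nonzero multilinear polynomials $g(y_1,\dots,y_\ell)$ of degree at most $j$ for which there are integers $m\geq w\geq j$ such that
\begin{equation}\label{E:orth}
\sum_{y\in\{0,1\}^\ell}g(y)h(y)\binom m{w-\wt(y)}=0\quad\text{whenever }\deg h<i .
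\end{equation}
Such a $g$ has degree at least $i$. Otherwise the choice $h=g$ shows that $g$ vanishes on all $y$ of weight at most $w$, and so $g=0$.

Put $A_g(z)=\sum z^{\wt(y)}$, the sum being over all $y\in\{0,1\}^\ell$ with $g(y)\neq0$. Let $\mathcal K_s$ be the set of nonnegative linear combinations of the polynomials $z^r(1-z)^t$, $r\geq0$, $0\leq t\leq s$. The induction below is a weighted version of the one used for Hamming graphs in \cite{VV}.

\begin{lemma}\label{L:cone}
If $0\leq i\leq j$, $\ell\geq i+j$ and $g\in\mathcal P_\ell(i,j)$, then
$$A_g(z)-2^iz^j(1+z)^{\ell-i-j}\in\mathcal K_{i+1}.$$
\end{lemma}
\begin{proof}
We use induction on $\ell$. If $g$ is constant, then $i=0$ and $A_g=(1+z)^\ell$, so the difference has nonnegative coefficients. Otherwise let $y_a$ be a variable that occurs in $g$. Let $g_0,g_1$ be obtained by setting $y_a=0,1$, and put $g'=g_1-g_0\neq0$.

If $g_0=0$, then $g'$ satisfies (\ref{E:orth}) with the parameters $(m,w-1)$. So $g'\in\mathcal P_{\ell-1}(i,j-1)$, and in particular $i\leq j-1$. The claim follows from $A_g=zA_{g'}$.

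Let $g_0\neq0$. Every nonzero of $g'$ is a nonzero of $g_0$ or of $g_1$. Hence
\begin{equation}\label{E:rec}
A_g=(1-z)A_{g_0}+z(A_{g_0}+A_{g_1})\in(1-z)A_{g_0}+zA_{g'}+\mathcal K_0 .
\end{equation}
If $i=0$, we apply the induction hypothesis to $g'\in\mathcal P_{\ell-1}(0,j-1)$ and note that $(1-z)A_{g_0}\in\mathcal K_1$.

Suppose that $i\geq1$. Let $y'$ be the vector of the variables other than $y_a$, and let $h(y')$ have degree less than $i-1$. Using $(1-y_a)h$ in (\ref{E:orth}) shows that $g_0\in\mathcal P_{\ell-1}(i-1,j)$. Next use $((m+1)y_a-w+\wt(y'))h$. In view of
$$m\binom{m-1}{w-1-r}=(m-w+1+r)\binom m{w-1-r}=(w-r)\binom m{w-r},$$
this shows that $g'\in\mathcal P_{\ell-1}(i-1,j-1)$, with the parameters $(m-1,w-1)$. Put $B=2^{i-1}z^j(1+z)^{\ell-i-j}$. By induction, $A_{g_0}\in B+\mathcal K_i$ and $zA_{g'}\in(1+z)B+\mathcal K_i$. Now (\ref{E:rec}) gives $A_g\in2B+\mathcal K_{i+1}$.
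\end{proof}

\begin{proposition}\label{P:block}
Let $0\leq i\leq j\leq w$ and $w\geq1$. Let a nonzero $f\in V_{[i,j]}(n,w)$ be invariant under all permutations of a set $R$ of $m$ coordinates, where
$$2w+i+1+\sqrt{8w(i+2)}\leq m\leq n-i-j .$$
Then $|f|\geq2^i\binom{n-i-j}{w-j}$. If $i=j$ and equality holds, then $f$ is equivalent to $F_i$.
\end{proposition}
\begin{proof}
Put $\ell=n-m$. Average a polynomial for $f$ over the permutations of $R$, and substitute $\sum_{a\in R}x_a=w-\sum_{a\notin R}x_a$. This represents $f$ by a multilinear polynomial $g$ of degree at most $j$ in the $\ell$ coordinates outside $R$. Then $g\in\mathcal P_\ell(i,j)$, and $|f|$ is the coefficient of $z^w$ in $(1+z)^mA_g(z)$.

The same coefficient in $(1+z)^m2^iz^j(1+z)^{\ell-i-j}$ is $2^i\binom{n-i-j}{w-j}$. By Lemma \ref{L:kraw}, for $t\leq i+1$ the coefficient of $z^w$ in $(1+z)^mz^r(1-z)^t$ is positive if $r\leq w$, and it is zero if $r>w$. So Lemma \ref{L:cone} gives the bound.

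If $i=j$ and equality holds, then only terms with $r>w$ occur, and $A_g\equiv2^iz^i(1+z)^{\ell-2i}\pmod{z^{w+1}}$. Thus $g$ vanishes on the vectors of weight less than $i$ and has $2^i$ nonzeros of weight $i$. So $g$ is homogeneous of degree $i$ and has $2^i$ monomials. Let $L$ be the Laplacian of $J(n,w)$. For a monomial $x_I$ of degree $i$,
$$Lx_I=i(n-i)x_I-\sum_{a\in I}x_{I\setminus a}\sum_{b\notin I}x_b=i(n-i+1)x_I-(w-i+1)Dx_I .$$
Since $Lf=i(n-i+1)f$, the polynomial $Dg$ vanishes on $J(n,w)$. As $m\geq w$, it vanishes on all $y\in\{0,1\}^\ell$ of weight at most $w$, and so $Dg=0$. It remains to apply Lemma \ref{L:trade}.
\end{proof}

\section{Johnson graphs $J(n,w)$, $n$ far from $2w$}

The induction works for every sum of consecutive eigenspaces, so we prove the theorem in this generality. For $j=w$ the bound is that of Frankl and Pach \cite{FP}. For $i=0$ and large $n$ it follows from \cite{GPS}.

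\begin{theorem}\label{T:far}
Let $0\leq i\leq j\leq w$, and suppose that
$$\text{\rm(a) }\ n\geq4w+i+1+\sqrt{8w(i+2)}\qquad\text{or}\qquad\text{\rm(b) }\ (n-2w)^3\geq64jn^2 .$$
Then the minimum of $|f|$ over nonzero $f\in V_{[i,j]}(n,w)$ is $T=2^i\binom{n-i-j}{w-j}$. For $i=j$ it is attained only by functions equivalent to $F_i$. Condition {\rm(a)} holds for all $i$ if $n\geq8w+5$.
\end{theorem}
\begin{proof}
The last statement follows from $\sqrt{8w(i+2)}\leq w+2(i+2)$. The value $T$ is attained in Construction 1. For the rest we use induction on $j$, the case $j=0$ being trivial. Let $j\geq1$ and $0<|f|\leq T$. It suffices to find a set $R$ as in Proposition \ref{P:block}.

Each of (a) and (b) is inherited by the parameters $(n-2,w-1,\max(i-1,0),j-1)$. So every nonzero partial difference of $f$ has at least $T/2$ nonzeros; for $i=0$ we use $\binom{n-1-j}{w-j}\geq\frac12\binom{n-j}{w-j}$. By (\ref{E:diff}),
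\begin{equation}\label{E:half}
\PP(x_a\neq x_b)\geq1/2\quad\text{for $a$, $b$ in different blocks.}
\end{equation}

Suppose that (a) holds. The numbers $\PP(x_a=1)$ sum to $w$ and are constant on blocks. Let $\rho$ be the least of them, so that $\rho\leq w/n<1/4$. Take a block on which $\rho$ is attained, and let $\ell$ be the number of coordinates outside it. By (\ref{E:half}), each of these coordinates has $\PP(x_a=1)\geq1/2-\rho$. Hence
$$w\geq\ell/2+\rho(n-2\ell).$$
If $\ell>n/2$, this gives $w\geq n/4$, which is false. So $\ell\leq n/2$, and then $\ell\leq2w$. We take for $R$ any $n-2w$ coordinates of the block.

Now suppose that (b) holds and (a) does not. Put $\delta=n-2w$. Then $n\geq\delta\geq64j$ and $w>(n-5)/8\geq j+n/20$, so Lemma \ref{L:conc} applies. Let $P$ be a union of blocks with $0<m=|P|\leq n/2$, and put $\nu=\sqrt{\E\xi^2}$. By (\ref{E:half}) the left side of (\ref{E:corr}) is nonpositive. Since $\E\xi\geq-\nu$, the right side is at least $(m\Delta-\nu)((n-m)\Delta+\nu)$. Thus $m\Delta\leq\nu\leq\sqrt{16jm}$, and
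$$m\leq16jn^2/\delta^2\leq\delta/4\leq n/4 .$$
If all blocks had size at most $n/2$, they would all have size at most $n/4$. Some union of them would then have size in $(n/4,n/2]$, a contradiction. So one block has size greater than $n/2$, and its complement has size at most $\delta/4$.

We take for $R$ any $n-\lfloor\delta/4\rfloor$ coordinates of this block. Then $2w+3\delta/4\leq|R|\leq n-2j$. Moreover, $i+1\leq\delta/32$ and $8w(i+2)\leq12jn\leq\delta^2/4$. So Proposition \ref{P:block} applies.
\end{proof}

\section{Johnson graphs $J(n,w)$, $n$ close to $2w$}

Here the plan is to show that a $2$-free function exceeds the expected minimum by a constant factor, and then to describe the remaining eigenfunctions exactly. Until Theorem \ref{T:main} we fix $d\geq1$, $n$ and $w$ with
$$0\leq n-2w\leq\eps n,\qquad d^2\leq\eps n,$$
where $\eps>0$ is a sufficiently small absolute constant. The constants in $O(\cdot)$ are absolute and do not depend on $\eps$. Put $p=w/n$, $q=1-p$ and
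$$\alpha=2q(1-Kd/n),\qquad\beta=p(1-Kd/n).$$
Here $K$ is an absolute constant, chosen in Lemma \ref{L:step} before $\eps$. Thus $\alpha=1+O(\eps)$ and $\beta=\frac12+O(\eps)$.

For $i,j\geq0$ and $w-\ell\leq w'\leq w$, we say that the space $V_{[i,j]}(n-\ell,w')$ has {\it depth} $\ell+i+2j$. Only depths at most $3d+4$ will occur. For the corresponding graphs $J(n',w')$ we have $w'/n'=p+O(d/n)$, and the numerical hypotheses of Lemma \ref{L:zero} (with $|Z|\leq4$) and of Lemma \ref{L:conc} hold.

\begin{lemma}\label{L:step}
Let $f$ be a nonconstant function in a space of depth at most $3d+4$. Then there are coordinates $a,b$ with $f_{a,b}\not\equiv0$ such that
\begin{enumerate}
\item $\PP(x_a\neq x_b)\leq\frac12+O(\eps)$;
\item $\mu(f)\geq\beta\mu(f_{a,b})$ and $\mu(f)\geq\beta\mu(f^{a=1})$;
\item $\mu(f)\geq\alpha\beta\mu(f_{a,b})$ or $\mu(f)\geq\alpha\mu(f^{a=0})$.
\end{enumerate}
\end{lemma}
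\begin{proof}
Let $f$ be defined on $J(n',w')$, and let $P$ be a smallest block, of size $m\leq n'/2$. Take $a\in P$ and put $\zeta=\E u_a$ and $\theta=(n'-2m)/(n'-m)\in[0,1]$. In this graph $\Delta=q-p+O(d/n)$, and $\E\xi=m(\zeta-\Delta)$ by symmetry. Divide (\ref{E:corr}) by $m(n'-m)$ and use Lemma \ref{L:conc}. We find that the average of $\E u_au_b$ over $b\notin P$ is
$$(1-\theta)\Delta^2+\theta\Delta\zeta-O(d/n)\geq(q-p)\min(\zeta,0)-O(d/n).$$
Choose $b\notin P$ for which $\E u_au_b$ is at least the average. Then $f_{a,b}\not\equiv0$ and $\PP(x_a\neq x_b)\leq q+O(d/n)$, which gives (1). If $\zeta\geq0$, we have the stronger bound $\PP(x_a\neq x_b)\leq\frac12+O(d/n)$. By (\ref{E:diff}),
$$\PP(x_a\neq x_b)\,\mu(f)\geq\frac{w'(n'-w')}{n'(n'-1)}\,\mu(f_{a,b})=(pq+O(d/n))\mu(f_{a,b}).$$
For large $K$ this proves the first inequality in (2), and also the first alternative in (3) when $\zeta\geq0$. If $\zeta<0$, then $\PP(x_a=0)<\frac12$, so $\mu(f)\geq2(1-w'/n')\mu(f^{a=0})$, which gives the second alternative. Finally, $\mu(f)\geq(w'/n')\mu(f^{a=1})$.
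\end{proof}

For $i=0$ the next statement is a distance lemma for polynomials on a slice; an asymptotically sharp lemma of this kind was proved by a different method in \cite{ABSS}.

\begin{proposition}\label{P:approx}
If $f\not\equiv0$ lies in a space $V_{[i,j]}$ of depth at most $3d+4$, then $\mu(f)\geq\alpha^i\beta^j$.
\end{proposition}
\begin{proof}
We use induction on $i+j$; none of the steps below increases the depth. If $f$ is constant, then $i=0$ and the claim is clear. Otherwise take $a,b$ from Lemma \ref{L:step}. If $i=0$, use $\mu(f)\geq\beta\mu(f_{a,b})$.

Let $i\geq1$. If $f^{a=0}\not\equiv0$, use Lemma \ref{L:step}(3), with $f_{a,b}\in V_{[i-1,j-1]}$ and $f^{a=0}\in V_{[i-1,j]}$. If $f^{a=0}\equiv0$, then $f^{a=1}$ is orthogonal to all polynomials of degree less than $i$, and it has degree at most $j-1$ by Lemma \ref{L:zero}(1). So $f^{a=1}\in V_{[i,j-1]}$, and we use $\mu(f)\geq\beta\mu(f^{a=1})$.
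\end{proof}

Let $f$ lie in a space $V_{[i,j]}$ of depth at most $3d$, and put $\tau=\alpha^i\beta^j$. Fixing $r\leq4$ coordinates selects a fraction $2^{-r}+O(\eps)$ of all vertices. So Lemma \ref{L:basic}(2) and Proposition \ref{P:approx} give the following rule for $r\leq4$ and $t\leq2$.

\begin{itemize}
\item[$(*)$] A nonzero restriction of $f$ that fixes $r$ coordinates and has degree at most $j-t$ contributes at least $(2^{t-r}-O(\eps))\tau$ to $\mu(f)$.
\end{itemize}

\begin{proposition}\label{P:gap}
If $j\geq1$ and $f$ is a $2$-free function in a space $V_{[i,j]}$ of depth at most $3d$, then $\mu(f)\geq1.1\,\alpha^i\beta^j$.
\end{proposition}
\begin{proof}
We use induction on $i+j$. The claim is clear for constants, so let $f$ be nonconstant. There are four cases.

\begin{enumerate}
\item $f$ is not $3$-free. By Lemma \ref{L:zero}(1),(3) and $(*)$,
$$\mu(f)\geq\left(\min(5\cdot\tfrac14,\,4\cdot\tfrac12)-O(\eps)\right)\tau=(\tfrac54-O(\eps))\tau .$$

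\item $f$ is $3$-free but not $4$-free. Take a zero restriction on four coordinates, and let $a$ be one of them. One of $f^{a=0}$, $f^{a=1}$ is $2$-free but not $3$-free. By Lemma \ref{L:zero} and $(*)$ with $r=4$, it contributes at least $(\frac58-O(\eps))\tau$. The other one is nonzero and contributes at least $(\frac12-O(\eps))\tau$. So $\mu(f)\geq(\frac98-O(\eps))\tau$.

\item $f$ is $4$-free and $j=1$, so that $\tau=\frac12+O(\eps)$. Take $a,b$ with $f_{a,b}\not\equiv0$. This difference is a constant $\kappa\neq0$. Put $g=f^{10}$, so that $f^{01}=g-\kappa$.

Suppose that $g(g-\kappa)\equiv0$. Then $g=c_0+\sum c_sx_s$ takes exactly the two values $0$ and $\kappa$. Three distinct coefficients $c_s$ would give three values of $g$, and so would two distinct coefficients that each occur at least twice. Hence $g$ depends on a single coordinate, and $f$ is not $3$-free, a contradiction.

Thus $\mu(g(g-\kappa))\geq\beta^2$ by Proposition \ref{P:approx}, and
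$$\mu(f^{10})+\mu(f^{01})=1+\mu(g(g-\kappa))\geq\tfrac54-O(\eps).$$
Also $\mu(f^{00}),\mu(f^{11})\geq\beta$. Hence $\mu(f)\geq\frac9{16}-O(\eps)\geq(\frac98-O(\eps))\tau$.

\item $f$ is $4$-free and $j\geq2$. Take $a,b$ from Lemma \ref{L:step}. The function $f^{a=0}$ is $2$-free. If $f_{a,b}$ is also $2$-free, the claim follows by induction, using Lemma \ref{L:step}(2) for $i=0$ and Lemma \ref{L:step}(3) for $i\geq1$.

Otherwise $f_{a,b}$ vanishes for $x_Z=\sigma$, where $|Z|=2$. We count the nonzeros of $f$ with $x_a\neq x_b$. At least $|f_{a,b}|$ of them have $x_Z\neq\sigma$, and by Proposition \ref{P:approx} these contribute at least $(\frac12-O(\eps))\tau$ to $\mu(f)$. Those with $x_Z=\sigma$ form the supports of two restrictions that fix four coordinates. Both are nonzero, so by $(*)$ they contribute at least $(\frac18-O(\eps))\tau$ together. Thus $\PP(x_a\neq x_b)\mu(f)\geq(\frac58-O(\eps))\tau$, and Lemma \ref{L:step}(1) gives $\mu(f)\geq(\frac54-O(\eps))\tau$.
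\end{enumerate}
For small $\eps$, each of the direct bounds exceeds $1.1\tau$.
\end{proof}

\begin{proposition}\label{P:factor}
Let $f\in V_d(n,w)$ and $0<|f|\leq2^d\binom{n-2d}{w-d}$. Then for some coordinates $a,b$ one of the following holds:
\begin{enumerate}
\item $f=(x_a-x_b)h$, where $h\in V_{d-1}(n-2,w-1)$;
\item $n=2w$, $f^{10}\equiv f^{01}\equiv0$, and $f^{11}$ is a nonzero element of $V_{d-1}(n-2,w-2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both $2^d\binom{n-2d}{w-d}/\binom nw$ and $\tau=\alpha^d\beta^d$ equal $(2pq)^d(1+O(d^2/n))$. So $\mu(f)\leq(1+O(\eps))\tau$. By Proposition \ref{P:gap}, some $\{a,b\}$-restriction of $f$ is zero. By Lemma \ref{L:zero}(1), all four $\{a,b\}$-restrictions have degree at most $d-1$. By $(*)$, at most two of them are nonzero.

The function $f$ is $1$-free. Indeed, if one restriction on a single coordinate were zero, the other would have degree at most $d-1$ and be orthogonal to all polynomials of degree at most $d-1$, so it would be zero too. Hence the nonzero restrictions are either $f^{10},f^{01}$ or $f^{00},f^{11}$.

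In the first case $f^{10}+f^{01}$ has degree at most $d-1$ and is orthogonal to all polynomials of degree at most $d-1$. So it is zero, and (1) holds with $h=f_{a,b}/2$.

In the second case $\langle f^{11},h\rangle=\langle f,x_ah\rangle=0$ for every polynomial $h$ of degree at most $d-2$ in the other coordinates. So $f^{11}\in V_{d-1}(n-2,w-2)$. By Lemma \ref{L:iter}(2), there is a family $M$ of $d-1$ disjoint pairs with $(f^{11})_M\not\equiv0$. By Lemma \ref{L:zero}(2), $f_M$ is an affine function of $x_a,x_b$. It vanishes for $x_a\neq x_b$, so it is a nonzero multiple of $x_a+x_b-1$. But $f_M\in V_1(n-2d+2,w-d+1)$ has mean zero. This forces $2(w-d+1)=n-2d+2$, that is, $n=2w$.
\end{proof}

\begin{theorem}\label{T:main}
There is an absolute constant $C$ with the following property. Let $1\leq i\leq w$, $n\geq2w$ and $n\geq Ci^2$, and let $f$ be a $\lambda_i(n,w)$-eigenfunction of $J(n,w)$.
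\begin{enumerate}
\item If $n>2w$, then $|f|\geq2^i\binom{n-2i}{w-i}$, with equality if and only if $f$ is equivalent to $F_i$.
\item If $n=2w$, then $|f|\geq2^i\binom{n-2i}{w-i-1}$, with equality if and only if $f$ is equivalent to $G_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $C=64\eps^{-3}$. We use induction on $i$. Note that $n-2\geq C(i-1)^2$, and that (1) is trivially true for $i=0$. By Constructions 1 and 2, it suffices to identify the functions $f$ for which $|f|$ is at most the stated value.

Let $n>2w$. If $n-2w>\eps n$, then Theorem \ref{T:far}(b) applies. Otherwise Proposition \ref{P:factor} with $d=i$ gives $f=(x_a-x_b)h$, where $h\in V_{i-1}(n-2,w-1)$ and $|h|\leq2^{i-1}\binom{n-2i}{w-i}$. By induction $h$ is equivalent to $F_{i-1}$, so $f$ is equivalent to $F_i$.

Let $n=2w$. Since $\binom{n-2i}{w-i-1}<\binom{n-2i}{w-i}$, Proposition \ref{P:factor} applies again. Suppose that $f=(x_a-x_b)h$. Then $i\geq2$, as otherwise $|f|=2\binom{n-2}{w-1}$ is too large. By induction $h$ is equivalent to $G_{i-1}$, so $f$ is equivalent to $G_i$.

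It remains to consider the second case of Proposition \ref{P:factor}. Complementation is an automorphism of $J(2w,w)$. So $f(\mathbf 1-x)-(-1)^if(x)$ lies in $V_i$, and it has degree less than $i$. Hence $f(\mathbf1-x)=(-1)^if(x)$. Therefore $|f|=2|f^{11}|$ and $|f^{11}|\leq2^{i-1}\binom{n-2i}{w-i-1}$. By part (1) for $J(n-2,w-2)$, the function $f^{11}$ is given by a polynomial $h$ equivalent to $F_{i-1}$. Then $f^{00}(y)=(-1)^ih(\mathbf1-y)=-h(y)$. Thus $f=(x_a+x_b-1)h$, which is equivalent to $G_i$.
\end{proof}

\section{The first eigenvalue}

For $i=1$, Theorem \ref{T:main} leaves finitely many graphs. A direct estimate covers all cases of the conjecture from \cite{MVV}.

\begin{theorem}\label{T:first}
If $w\geq5$ and $n>2w$, then every $\lambda_1(n,w)$-eigenfunction of $J(n,w)$ has at least $2\binom{n-2}{w-1}$ nonzeros. Equality holds only for functions equivalent to $F_1$.
\end{theorem}
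\begin{proof}
By \cite[Theorem 1]{MVV}, a $\lambda_1$-eigenfunction with the minimum support is equivalent to $F_1$ or to $x_1+\dots+x_k-t$, where $2\leq k\leq n-2$ and $t=kw/n$ is an integer. Replacing $k$ by $n-k$ if necessary, we may assume that $k\leq n/2$. Then $w\geq2t$ and $k\geq2t+1$. Comparing the fractions of zeros of the two functions, we have to prove that
$$H:=\binom kt\binom{n-k}{w-t}\Big/\binom nw\ <\ H_0:=1-\frac{2w(n-w)}{n(n-1)} .$$

Let $t=1$. Then $n=kw$ and $H=\prod_{s=1}^{k-1}(1-\frac{w-1}{n-s})$. For $k=3$ we have $H=\frac{2w(2w-1)}{(3w-1)(3w-2)}<\frac12$ and $H_0\geq1-\frac49\cdot\frac{15}{14}>\frac12$. For $k\geq4$ we have $H\leq e^{-3/5}<0.55$ and $H_0\geq1-\frac38\cdot\frac{20}{19}>0.6$.

Let $t\geq2$, and put $q=1-w/n=1-t/k$. Write $s!=\sqrt{2\pi s}\,(s/e)^se^{r(s)}$, where $r$ is positive and decreasing. In $H$, the remainders of $k$, $n-k$, $w$, $n-w$ in the numerator are at most those of $t$, $n-k-w+t$, $w-t$, $k-t$ in the denominator, respectively. The powers $(s/e)^s$ cancel, and so
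$$H^2\leq\frac1{2\pi q}\left(\frac1t+\frac1{w-t}\right).$$
For $t=2$ we have $q\geq\frac35$ and $n\geq13$. So $H^2\leq\frac{25}{36\pi}<0.222$, while $H_0\geq\frac{12}{25}$ gives $H_0^2>0.23$. For $t\geq3$ we have $q>\frac12$ and $n\geq14$. So $H^2\leq\frac2{3\pi}<0.213$, while $H_0\geq\frac{n-1}{2n}\geq\frac{13}{28}$ gives $H_0^2>0.215$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPSS} P. Amireddy, A. R. Behera, M. Paraashar, S. Srinivasan, M. Sudan, Low degree local correction over the Boolean cube, arXiv:2411.07374.

\bibitem{ABSS} P. Amireddy, A. R. Behera, S. Srinivasan, M. Sudan, A near-optimal polynomial distance lemma over Boolean slices, arXiv:2507.03193.

\bibitem{Delsarte} P. Delsarte, An algebraic approach to the association schemes of coding theory, Philips Res. Rep. Suppl. 10 (1973).

\bibitem{Filmus} Y. Filmus, Orthogonal basis for functions over a slice of the Boolean hypercube, arXiv:1406.0142.

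\bibitem{FP} P. Frankl, J. Pach, On the number of sets in a null $t$-design, European J. Combin. 4 (1983), 21--23.

\bibitem{GPS} C. Grosu, Y. Person, T. Szab\'o, On the rank of higher inclusion matrices, J. London Math. Soc. 90 (2014).

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{Hwang} H. L. Hwang, On the structure of $(v,k,t)$ trades, J. Statist. Plann. Inference 13 (1986), 179--191.

\bibitem{LZ} R. A. Liebler, K.-H. Zimmermann, Combinatorial $S_n$-modules as codes, J. Algebraic Combin. 4 (1995), 47--68.

\bibitem{MVV} I. Yu. Mogilnykh, K. V. Vorob'ev, A. A. Valyuzhenich, MMS-type problems for Johnson scheme, Sib. \`Elektron. Mat. Izv. 15 (2018), 1663--1670.

\bibitem{SV} E. Sotnikova, A. Valyuzhenich, Minimum supports of eigenfunctions of graphs: a survey, arXiv:2102.11142.

\bibitem{VV} A. Valyuzhenich, K. Vorob'ev, Minimum supports of functions on the Hamming graphs with spectral constraints, Discrete Math. 342 (2019), 1351--1360.

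\bibitem{V} K. Vorob'ev, Equitable 2-partitions of Johnson graphs with the second eigenvalue, arXiv:2003.10956.

\bibitem{VMV} K. Vorob'ev, I. Mogilnykh, A. Valyuzhenich, Minimum supports of eigenfunctions of Johnson graphs, Discrete Math. 341 (2018), 2151--2158.

\end{thebibliography}
\end{document}
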